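\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\fvn}{fvn}
\DeclareMathOperator{\fen}{fen}
\DeclareMathOperator{\up}{up}
\newcommand{\GC}{\textsc{Grundy Coloring}}
\newcommand{\GS}{\textsc{Grouped 3-Sat}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\problem}[3]{\begin{center}\begin{minipage}{0.92\linewidth}\textsc{#1}\\
\textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}\end{center}}

\title{Grundy Coloring Is W[1]-Complete\\ for the Feedback Vertex Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the NP-hard \GC{} problem: Decide whether the vertices of a graph can be ordered such that the First-Fit algorithm uses at least a given number of colors. Belmonte et al.\ [SIAM J.\ Discrete Math.\ 2022] showed that it is fixed-parameter tractable for pathwidth and W[1]-hard for treewidth, and left open its complexity for the feedback vertex number~$k$. We answer this question by proving that \GC{} is W[1]-complete with respect to~$k$. Moreover, we show that it is solvable in $2^{O(k^2)}n^{k+O(1)}$ time and that, unless the Exponential Time Hypothesis fails, it is not solvable in $f(k)\,n^{o(k)}$ time for any function~$f$. The best previous lower bound excluded only running time $2^{o(k\log k)}n^{O(1)}$. In contrast, the problem is fixed-parameter tractable for the feedback edge number.
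\end{abstract}

\section{Introduction}

Belmonte et al.~\cite{BKLMO} discovered that \GC{} separates two closely related graph parameters: it is fixed-parameter tractable for pathwidth but W[1]-hard for treewidth. They left open on which side of this border the feedback vertex number lies, a parameter that bounds the treewidth from above (up to an additive one) and is incomparable to the pathwidth. In this paper, we settle their question.

First-Fit is the most basic coloring heuristic. It processes the vertices in a given order and assigns to each one the smallest positive integer not yet present in its neighborhood. The \emph{Grundy number} $\Gamma(G)$ is the largest number of colors that First-Fit uses on~$G$ over all orders, so it measures the worst-case behavior of the heuristic.

There are reasons to expect tractability for the feedback vertex number~$k$. The Grundy number of a forest is computable in linear time~\cite{HHB}, and adding $k$ vertices raises it by at most~$k$. Hence only $O(k+\log n)$ colors matter, and one can afford to guess the colors of all vertices of a feedback vertex set. What remains is to color a forest such that each of these vertices sees all smaller colors.

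The known hardness proof for treewidth does not say anything about this task. It copies a selection along long chains of gadgets, which contain many disjoint cycles. In our setting, all candidates for a selection have to be attached to the same few vertices. This causes a specific difficulty. A vertex that can receive a large color can usually also receive any smaller one, so the many unselected candidates threaten to supply all required colors for free. Our main technical contribution is a tree that prevents this with the help of a single additional vertex.

\subsection{Related Work}

The Grundy number was formalized by Christen and Selkow~\cite{CS}. Computing it is NP-hard even on bipartite graphs~\cite{HS}, and \GC{} is W[1]-hard with respect to the number of colors~\cite{ABKS}. Positive results for this parameter on restricted graph classes were given by Bonnet et al.~\cite{BFKS} and Agrawal et al.~\cite{ALPSV}.

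Concerning structural parameters, Telle and Proskurowski~\cite{TP} gave an algorithm running in $2^{O(wK)}n$ time for treewidth~$w$ and $K$ colors, which yields running time $n^{O(w^2)}$. Belmonte et al.~\cite{BKLMO} combined it with a bound of Dujmovi\'c et al.~\cite{DJW} to obtain their algorithm for pathwidth. They also proved fixed-parameter tractability for modular-width and NP-hardness for constant clique-width. Ghasemi Nezhad et al.~\cite{GMP} studied parameters suited to dense graphs, such as the distance to a clique.

Closest to our work is a result of Bonnet et al.~\cite{BFKS}: assuming the Exponential Time Hypothesis (ETH), \GC{} is not solvable in $2^{o(k\log k)}n^{O(1)}$ time, where $k$ is the feedback vertex number. This bound is compatible with fixed-parameter tractability. Like the reductions in~\cite{BKLMO,BFKS}, ours uses binomial trees to supply colors, and we adopt the term ``support'' from~\cite{BKLMO}.

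\subsection{Contribution}

We prove that \GC{} is W[1]-hard with respect to the feedback vertex number~$k$ (Theorem~\ref{thm:hard}). This strengthens the hardness for treewidth. The same construction excludes running time $f(k)\,n^{o(k)}$ under the ETH (Theorem~\ref{thm:eth}). Both results carry over to \textsc{Weak Grundy Coloring}.

We complement these lower bounds in three ways. First, we give an algorithm running in $2^{O(k^2)}n^{k+O(1)}$ time (Theorem~\ref{thm:xp}), so the optimal exponent is linear in~$k$. An exponent of $O(k)$ can already be derived from~\cite{TP} and Observation~\ref{obs:colors} below; our algorithm achieves leading constant one. Second, we show that the problem is contained in W[1] (Theorem~\ref{thm:member}), which makes the classification exact. Third, we observe that the hardness disappears if one has to delete few edges instead of few vertices (Proposition~\ref{prop:fen}). Table~\ref{tab} summarizes the resulting picture.

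\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Complexity & Reference\\
\midrule
treewidth & W[1]-hard, in XP & \cite{BKLMO,TP}\\
pathwidth & FPT & \cite{BKLMO}\\
feedback vertex number & W[1]-complete & Theorems~\ref{thm:hard} and~\ref{thm:member}\\
 & exponent $\Theta(k)$ under the ETH & Theorems~\ref{thm:eth} and~\ref{thm:xp}\\
feedback edge number & FPT & Proposition~\ref{prop:fen}\\
\bottomrule
\end{tabular}
\caption{\GC{} on tree-like graphs.}\label{tab}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:basic} collects some elementary facts. Section~\ref{sec:hard} contains the lower bounds, and Section~\ref{sec:alg} contains the upper bounds.

\section{Preliminaries}\label{sec:prel}

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, and $[b]$ for $[1,b]$; these sets may be empty. Graphs are simple and undirected, $n$ is the number of vertices, and logarithms have base two.

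\paragraph{Grundy Coloring.}
It is convenient to allow uncolored vertices, which we represent by the value~$0$. A \emph{Grundy coloring} of $G=(V,E)$ is a map $\varphi\colon V\to\{0,1,2,\dots\}$ such that
\begin{enumerate}
\item[(G1)] no two adjacent vertices have the same positive color, and
\item[(G2)] every vertex $v$ has a neighbor of color $c$ for each $c\in[\varphi(v)-1]$.
\end{enumerate}
Every coloring produced by First-Fit has these properties. Conversely, First-Fit reproduces the positive colors of~$\varphi$ if it is given the colored vertices first, in nondecreasing order of color. Thus, $\Gamma(G)$ is the largest color occurring in a Grundy coloring.

\problem{Grundy Coloring}{A graph $G$ and a positive integer $K$.}{Is there a Grundy coloring of $G$ in which some vertex has color $K$?}

In \textsc{Weak Grundy Coloring}, only (G2) is required.

\paragraph{Graph Parameters.}
The \emph{feedback vertex number} $\fvn$ and the \emph{feedback edge number} $\fen$ are the minimum numbers of vertices and edges, respectively, whose deletion leaves a forest. We have $\fvn\le\fen$. A minimum feedback vertex set can be computed in $2^{O(\fvn)}n^{O(1)}$ time~\cite{book} and a minimum feedback edge set in linear time, so we assume that they are given.

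\paragraph{Parameterized Complexity Theory.}
We use standard terminology~\cite{book}. By \emph{FPT time} and \emph{FPT size} we mean a bound of the form $f(k)\,n^{O(1)}$ for a computable function~$f$. A problem is in W[1] if it has a parameterized reduction to \textsc{Clique} parameterized by the solution size. By the Sparsification Lemma~\cite{IPZ}, the ETH implies that there is a $\delta>0$ such that \textsc{3-Sat} with $m$ clauses is not solvable in $O(2^{\delta m})$ time.

\section{Basic Results on Grundy Colorings}\label{sec:basic}

A vertex of color $c$ needs $c-1$ neighbors of smaller color. This gives the following bounds.

\begin{observation}\label{obs:deg}
Let $\varphi$ satisfy \textup{(G2)}. Then $\varphi(v)\le\deg(v)+1$ for every vertex~$v$. If $v$ has a neighbor $u$ with $\varphi(u)\ge\varphi(v)$, then $\varphi(v)\le\deg(v)$.
\end{observation}

The \emph{binomial tree} $B_c$ consists of a root that is adjacent to the roots of disjoint copies of $B_1,\dots,B_{c-1}$. It has $2^{c-1}$ vertices. Its \emph{canonical coloring} gives color $c$ to the root and colors the smaller trees canonically; this is a Grundy coloring.

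To \emph{attach supports $I$} to a vertex $v$, for a set $I$ of positive integers, we add a new copy of $B_c$ for each $c\in I$ and make its root adjacent to~$v$. We call this root a \emph{support of order~$c$}. Its degree is~$c$, so Observation~\ref{obs:deg} yields the following.

\begin{observation}\label{obs:support}
Let $\varphi$ satisfy \textup{(G2)}, and let $u$ be a support of order $c$ attached to $v$. If $\varphi(u)\le\varphi(v)$, then $\varphi(u)\le c$.
\end{observation}

Lastly, few colors matter on graphs that are close to forests.

\begin{observation}\label{obs:colors}
Every graph satisfies $\Gamma(G)\le\log n+\fvn+1$.
\end{observation}
\begin{proof}
Take a Grundy coloring with largest color $\Gamma(G)$ and a minimum feedback vertex set~$X$. Uncolor every color class that intersects~$X$, and renumber the remaining colors consecutively. This gives a Grundy coloring of the forest $G-X$ with at least $\Gamma(G)-\fvn$ colors. Starting from a vertex of color~$c$ and applying (G2) recursively, we find a copy of~$B_c$; its vertices are distinct because there are no cycles. Hence $2^{c-1}\le n$ for every color~$c$ used in the forest.
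\end{proof}

\section{Hardness for the Feedback Vertex Number}\label{sec:hard}

In this section, we derive both lower bounds from one construction. We present the construction in Section~\ref{sec:red} and apply it in Section~\ref{sec:apply}. It starts from the following auxiliary problem.

\problem{Grouped 3-Sat}{An integer $M\ge2$; a CNF formula in which each clause has exactly three, not necessarily distinct, literals; a partition of the variables into $t\ge1$ groups such that the variables of each group have at most $M$ occurrences in total; and, for each group, a nonempty list of at most $2^M$ truth assignments to its variables.}{Can one pick an assignment from each list such that the formula is satisfied?}

\subsection{The Reduction}\label{sec:red}

The idea is as follows. The feedback vertex set consists of $2t$ \emph{anchors}, and the target color can be reached only if every anchor sees all colors up to a threshold~$H$. Each group is represented by a binary tree whose leaves correspond to the listed assignments. Every leaf has \emph{literal vertices}, through which it can supply colors to the anchors that check the clauses.

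We must ensure that only one leaf per tree does so. To this end, a tree node can reach a certain color only if all literal vertices below it take small colors, which makes them useless to the anchors. One anchor per tree forces one of the two nodes on the first level to reach this color. This disables half of the leaves. It also fixes the colors that this half offers to the anchor. As a result, the anchor's next requirement can be met only within the other half, and the argument repeats. After $M$ steps, a single leaf remains.

\paragraph{Construction.}
Given an instance of \GS, we set
\[
H:=4M+4,\qquad K:=H+2t,\qquad a_j:=4M+2-3j\quad\text{for } j\in[0,M].
\]
Note that $a_{j+1}=a_j-3$ and $a_M=M+2$. We begin the construction of $G$ with a clique on the anchors $y_1,\dots,y_t,z_1,\dots,z_t$.

For each group $i\in[t]$, we add a complete binary tree with levels $0,\dots,M$, whose vertices we call \emph{nodes}. We label its $2^M$ leaves with the assignments from the $i$th list such that each assignment is used at least once. We then extend the tree as follows.
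\begin{itemize}
\item For each non-leaf node $w$ on level $j$, we subdivide the edge to its right child by a \emph{relay}~$r_w$. We attach supports $[a_j-4]$ to~$w$ and supports $[a_j-4]$ to~$r_w$.
\item For each node $w$ on level $j\ge1$, we add an \emph{output} $o_w$ that is adjacent to $w$ and to~$y_i$, and we attach supports $[a_j-1]$ to~$o_w$. We call $o_w$ an output of level~$j$.
\item We attach supports $[a_M-1]\cup\{a_1-1\}\cup[a_1+2,H]$ to~$y_i$.
\end{itemize}
For a node $w$ other than the root, let $\up(w)$ be its neighbor in the direction of the root. This is its parent if $w$ is a left child, and the relay of its parent otherwise.

Next, we encode the clauses. We assign a clause to $z_i$ if the variable of its first literal belongs to group~$i$. Let $m_i\le M$ be the number of clauses assigned to~$z_i$. For the $p$th such clause~$C$, we set $c(C):=M+3+3p$.
\begin{itemize}
\item We attach supports $[H]\setminus[M+4,\,M+3+3m_i]$ to~$z_i$. The omitted colors are exactly $c(C)-2$, $c(C)-1$, and $c(C)$ for the clauses $C$ assigned to~$z_i$.
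\item Let $w$ be a leaf of the $i$th tree, and let $\lambda$ be an occurrence of a literal over group~$i$ in a clause~$C$. We add a \emph{literal vertex} $x_{w,\lambda}$ that is adjacent to $w$ and to the anchor to which $C$ is assigned. Its \emph{value} is $c(C)$ if the label of $w$ makes $\lambda$ true, and $c(C)-1$ otherwise. If its value is~$b$, then we attach supports $[b-1]$ to it.
\item Let $\ell_i\le M$ be the number of literal occurrences over group~$i$. We attach supports $[\ell_i+1,M]$ to every leaf of the $i$th tree.
\end{itemize}
The resulting instance of \GC{} is $(G,K)$.

\paragraph{Proof of Correctness.}
We first record some properties that can be read off the construction.

\begin{observation}\label{obs:constr}
Deleting the anchors from $G$ leaves a forest, and $G$ has $t\cdot2^{O(M)}$ vertices. A node on level $j\ge1$ has degree~$a_j$, the relay of a node on level~$j$ has degree~$a_j-2$, and an output of level~$j$ has degree~$a_j+1$. All values lie in $[M+5,4M+3]$. Every vertex other than an anchor has degree at most~$H$.
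\end{observation}

We start with the forward direction.

\begin{lemma}\label{lem:forward}
If the \GS{} instance is a yes-instance, then $G$ has a Grundy coloring in which some vertex has color~$K$.
\end{lemma}
\begin{proof}
Whenever we give color $c$ to a vertex, we color the binomial trees of its supports of order less than~$c$ canonically. All vertices not mentioned remain uncolored.

Fix a solution and a group~$i$. Choose a leaf labeled with the picked assignment, and call it \emph{selected}. Let $v_0,\dots,v_M$ be the nodes from the root to this leaf, and let $w_j$ be the sibling of $v_j$ for $j\in[M]$. For each $j\in[M]$, we color as follows.
\begin{enumerate}
\item The vertices $o_{w_j}$, $o_{v_j}$, and $\up(w_j)$ receive colors $a_j+1$, $a_j$, and $a_j-1$, respectively.
\item Let $u$ be $w_j$ or a node below $w_j$, and let $h$ be its level. Then $u$ receives color~$a_h$. If $u\ne w_j$, then $o_u$ receives color $a_h-1$. If $u$ is not a leaf, then $r_u$ receives color $a_h-2$. If $u$ is a leaf, then its literal vertices receive the colors $1,\dots,\ell_i$.
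\end{enumerate}
The selected leaf is uncolored. For each clause~$C$, consider its three literal vertices at the selected leaves. One of them has value $c(C)$, and we give it color $c(C)$. The other two receive colors $c(C)-1$ and $c(C)-2$. Finally, the anchors receive the colors $H+1,\dots,K$ in any order.

We verify (G2). A node $u$ from Step~2 sees color $a_h-1$ on $\up(u)$ if $u=w_j$, and on $o_u$ otherwise. If $u$ is a leaf, then it sees the colors $[M]=[a_M-2]$ on its literal vertices and supports. Otherwise, it sees $a_h-2$ on its relay, $a_h-3$ on its left child, and $[a_h-4]$ on its supports. The relay $r_u$ sees $a_h-3$ on the right child of~$u$ and $[a_h-4]$ on its supports. The output $o_{w_j}$ sees $a_j$ on $w_j$ and $[a_j-1]$ on its supports. All other colored outputs, all colored literal vertices, and the vertices $\up(w_j)$ see all smaller colors on their supports. For $\up(w_j)$, this holds because $a_{j-1}-4=a_j-1$.

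The anchor $y_i$ sees $a_j+1$ and $a_j$ on $o_{w_j}$ and $o_{v_j}$ for every $j\in[M]$. For $j\in[2,M]$, it sees $a_j-1$ on the outputs of the level-$j$ nodes below~$w_1$. Its supports provide the remaining colors of~$[H]$. The anchor $z_i$ sees all of $[H]$ on its supports and on the literal vertices at selected leaves. Since the anchors form a clique, they satisfy (G2).

It remains to verify (G1). Within the subtree of $w_j$, including its relays, outputs, and literal vertices, adjacent vertices have different colors by definition. Among the nodes $v_0,\dots,v_{M-1}$ and their relays, only the vertices $\up(w_j)$ are colored. Their colors $a_j-1$ are pairwise distinct, and none of them equals any $a_h$. Every other colored neighbor of these vertices is a support of smaller color, a node~$w_h$, or an output~$o_{v_h}$, and the last two have color~$a_h$. Finally, only anchors have colors larger than~$H$.
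\end{proof}

For the backward direction, we fix a map $\varphi$ that satisfies (G2) and gives color $K$ to some vertex. We will not use (G1). We first show that the anchors take the top colors, then that each tree selects one leaf, and finally that the selected leaves satisfy the formula.

\begin{observation}\label{obs:anchors}
Every anchor has a color larger than~$H$. Every non-anchor neighbor $v$ of an anchor satisfies $\varphi(v)\le\deg(v)$.
\end{observation}
\begin{proof}
Non-anchors have color at most $H+1<K$. Therefore, some anchor has color~$K$. Moreover, by Observation~\ref{obs:deg}, every non-anchor $v$ adjacent to an anchor of color larger than $H$ satisfies $\varphi(v)\le\deg(v)\le H$. So the anchor of color $K$ sees the $2t-1$ colors in $[H+1,K-1]$ on the other $2t-1$ anchors. Both claims follow.
\end{proof}

In particular, each anchor sees every color of $[H]$ on a non-anchor. Furthermore, a support of order~$c$ of an anchor has color at most~$c$, and an output of level~$j$ has color at most~$a_j+1$.

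Let $w$ be a node on level $j\ge1$. We call $w$ \emph{active} if $\varphi(w)=a_j$ and $\up(w)$ or $o_w$ has a color larger than~$a_j$. We call $w$ \emph{pinned} if $\varphi(w)=a_j$ and $\varphi(\up(w))>a_j$. Thus, every pinned node is active.

\begin{lemma}\label{lem:active}
Let $w$ be an active node on level~$j$.
\begin{enumerate}
\item[(a)] If $j<M$, then both children of $w$ are pinned.
\item[(b)] If $j=M$, then all literal vertices adjacent to $w$ have color less than~$a_M$.
\item[(c)] If $w$ is pinned, then $\varphi(o_w)\le a_j-1$, with equality if $j<M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The node $w$ has degree $a_j$ and color~$a_j$, and one of $\up(w)$ and $o_w$ has a larger color. Hence its other $a_j-1$ neighbors carry each of the colors $1,\dots,a_j-1$ exactly once. This proves (b) and the inequality in (c).

Now let $j<M$, and let $q$ be the vertex among $\up(w)$ and $o_w$ whose color is less than~$a_j$. By Observation~\ref{obs:support}, the supports of $w$ have color at most $a_j-4$. So the colors $a_j-3$, $a_j-2$, and $a_j-1$ appear on the left child, on~$r_w$, and on~$q$, in some order. The left child has degree $a_j-3$ and the relay has degree $a_j-2$. Both are adjacent to~$w$, which has a larger color. By Observation~\ref{obs:deg}, the left child must have color $a_j-3$, the relay must have color $a_j-2$, and $q$ must have color $a_j-1$. This completes the proof of (c) and shows that the left child is pinned.

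The relay needs a neighbor of color $a_j-3$. This neighbor is not $w$, and it is not a support by Observation~\ref{obs:support}. Thus, the right child has color $a_j-3=a_{j+1}$. As the relay has a larger color, the right child is pinned, too.
\end{proof}

The next lemma is the core of the reduction.

\begin{lemma}\label{lem:select}
In each of the $t$ trees, all leaves except for at most one are active.
\end{lemma}
\begin{proof}
Consider the $i$th tree. We call a support of $y_i$ \emph{high} if its order is at least $a_1+2$, \emph{special} if its order is $a_1-1$, and \emph{low} otherwise. Among the neighbors of~$y_i$, only high supports can have a color in $[a_1+2,H]$. There are exactly as many high supports as such colors. Hence every high support has color at least $a_1+2$.

Let $v_0$ be the root. We prove the following by induction on $j\in[M]$: the two children of $v_{j-1}$ can be named $v_j$ and $w_j$ such that
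\begin{equation}\label{eq:ind}
\varphi(o_{w_j})=a_j+1,\quad \varphi(o_{v_j})=a_j,\quad w_j\text{ is active,}\quad\text{all other nodes on level $j$ are pinned.}
\end{equation}
Here, ``other'' means different from $v_j$ and~$w_j$. For $j=M$, this implies the lemma.

Suppose that \eqref{eq:ind} holds for all levels in $[j-1]$. The anchor $y_i$ sees the colors $a_j$ and $a_j+1$. We claim that they can appear only on outputs of level~$j$.
\begin{itemize}
\item High supports have color at least $a_1+2\ge a_j+2$, and low supports have color less than $a_M\le a_j$.
\item Outputs of a level larger than $j$ have color at most $a_{j+1}+1=a_j-2$.
\item An output of level $h<j$ has color $a_h+1$, $a_h$, or $a_h-1$, by \eqref{eq:ind} and Lemma~\ref{lem:active}(c). This is at least $a_j+2$.
\item If $j=1$, then the special support has color less than~$a_j$. Now let $j\ge2$. The color $a_1-1$ does not appear on the two outputs of level~$1$, by \eqref{eq:ind}. It is too small for the high supports, and too large for the low supports and for all deeper outputs. So it appears on the special support, and $a_1-1\ge a_j+2$.
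\end{itemize}
This proves the claim.

All nodes on level $j-1$ other than $v_{j-1}$ are active. By Lemma~\ref{lem:active}(a), all nodes on level~$j$ other than the children of $v_{j-1}$ are pinned. By Lemma~\ref{lem:active}(c), their outputs have color less than~$a_j$. Consequently, the outputs of the two children of $v_{j-1}$ have colors $a_j+1$ and~$a_j$, and we name the children accordingly.

Finally, $o_{w_j}$ needs a neighbor of color~$a_j$. This is not~$y_i$, and it is not one of its supports by Observation~\ref{obs:support}. Hence $\varphi(w_j)=a_j$, and $w_j$ is active.
\end{proof}

We can now finish the backward direction.

\begin{lemma}\label{lem:backward}
If some map satisfying \textup{(G2)} gives color $K$ to a vertex of~$G$, then the \GS{} instance is a yes-instance.
\end{lemma}
\begin{proof}
Using Lemma~\ref{lem:select}, select a leaf in each tree such that all other leaves are active. We show that the labels of the selected leaves satisfy the formula.

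First, no literal vertex has a color larger than its value~$b$. Otherwise, it would have a neighbor of color~$b$. This cannot be a support, by Observation~\ref{obs:support}, and it cannot be an anchor. It cannot be the adjacent leaf either, whose color is at most $a_M+1=M+3<b$.

Let $C$ be the $p$th clause assigned to~$z_i$, and let $c=c(C)=M+3+3p$. The anchor $z_i$ has at least $H-c+1$ non-anchor neighbors of color at least~$c$. By Lemma~\ref{lem:active}(b), none of them is a literal vertex at an unselected leaf. Each clause has exactly three literal vertices at selected leaves, and for the first $p-1$ clauses of~$z_i$ their values are less than~$c$. Apart from the literal vertices of~$C$, this leaves the $H-M-3-3m_i$ supports of order at least~$c$ and the $3(m_i-p)$ literal vertices of later clauses. These are only $H-c$ vertices in total. So a literal vertex of $C$ at a selected leaf has color at least~$c$. Its value is then~$c$, which means that its literal is true.
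\end{proof}

\subsection{W[1]-Hardness and an ETH-Based Lower Bound}\label{sec:apply}

By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, we can transform a \GS{} instance with $t$ groups into an equivalent \GC{} instance with $\fvn\le2t$, in time polynomial in the input size and~$2^M$. It remains to supply suitable formulas.

For W[1]-hardness, we use \textsc{Grid Tiling}. Its input consists of nonempty sets $S_{i,j}\subseteq[m]\times[m]$ for $i,j\in[q]$. One has to pick a pair $(\alpha_{i,j},\beta_{i,j})$ from each $S_{i,j}$ such that $\alpha_{i,j}=\alpha_{i+1,j}$ and $\beta_{i,j}=\beta_{i,j+1}$ whenever the indices are in range. This problem is W[1]-hard with respect to~$q$~\cite{Marx,book}.

\begin{theorem}\label{thm:hard}
\GC{} is W[1]-hard with respect to $\fvn$.
\end{theorem}
\begin{proof}
Let $b=\lfloor\log m\rfloor+1$. For each $(i,j)$, we create a group of $2b$ variables for the bits of $\alpha_{i,j}$ and~$\beta_{i,j}$. Its list contains the encodings of the pairs in~$S_{i,j}$. We express the required equalities bit by bit, writing $u=v$ as the two clauses $(\neg u\vee v\vee v)$ and $(\neg v\vee u\vee u)$. Each variable takes part in at most two equalities and thus has at most six occurrences. We obtain an equivalent instance of \GS{} with $t=q^2$ and $M=12b$. Since $2^M$ is polynomial in~$m$, the construction runs in polynomial time, and it yields $\fvn\le2q^2$.
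\end{proof}

Starting from \textsc{3-Sat} instead avoids the quadratic growth of the parameter.

\begin{theorem}\label{thm:eth}
Unless the ETH fails, \GC{} is not solvable in $f(\fvn)\,n^{o(\fvn)}$ time for any function~$f$.
\end{theorem}
\begin{proof}
Consider a \textsc{3-Sat} formula with $m$ clauses, padded to exactly three literals each. Replace every occurrence of a variable by a fresh copy. Link the copies of each variable by a cycle of implications, each written as $(\neg u\vee v\vee v)$. The new formula is equisatisfiable and has $3m$ variables with four occurrences each.

Fix a constant~$t$. Split the variables into $t$ groups of size at most $\lceil3m/t\rceil$, and let each list contain all assignments to its group. With $M=4\lceil3m/t\rceil$, the construction yields a graph with $t\cdot2^{O(m/t+1)}$ vertices and $\fvn\le2t$.

Suppose that \GC{} is solvable in $f(\fvn)\,n^{g(\fvn)}$ time with $g(k)=o(k)$. We may assume that $f$ and $g$ are nondecreasing. Then we can solve \textsc{3-Sat} in $O(2^{\gamma(g(2t)+1)m/t})$ time, where $\gamma$ does not depend on~$t$. For sufficiently large~$t$, the exponent is less than~$\delta m$, contradicting the ETH.
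\end{proof}

Since Lemma~\ref{lem:backward} does not use (G1), we also obtain the following.

\begin{corollary}
Theorems~\ref{thm:hard} and~\ref{thm:eth} also hold for \textsc{Weak Grundy Coloring}.
\end{corollary}

\section{Algorithms for Graphs Close to Forests}\label{sec:alg}

We now turn to upper bounds. In Section~\ref{sec:forest}, we describe a dynamic program for forests and apply it to the feedback edge number. In Sections~\ref{sec:xp} and~\ref{sec:member}, we use it for the feedback vertex number.

Throughout, $k$ denotes the parameter under consideration. By Observation~\ref{obs:colors}, we may assume that $2^K\le2^{k+1}n$. It suffices to look for Grundy colorings with largest color exactly~$K$, since larger colors can be uncolored. We also use the standard estimate $(K+1)^{2k+1}\le2^{O(k\log(k+2))}n$, which follows by distinguishing whether $\log n\le k^2$.

\subsection{Annotated Forests and an FPT-Algorithm for $\fen$}\label{sec:forest}

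An \emph{annotated forest} is a forest $F$ in which every vertex $v$ has a set $A(v)\subseteq[0,K]$ of allowed colors and a set $P(v)\subseteq[K]$ of colors supplied from outside. A coloring $\varphi$ of~$F$ is \emph{valid} if it satisfies (G1) and, for every vertex~$v$, we have $\varphi(v)\in A(v)$ and $[\varphi(v)-1]\subseteq P(v)\cup\varphi(N_F(v))$.

We describe valid colorings by local rules on a binary tree, in the spirit of~\cite{TP}. Add a vertex $\rho$ with $A(\rho)=\{0\}$ and $P(\rho)=\emptyset$, connect it to one vertex of each component, and root the resulting tree at~$\rho$. Let $u_1,\dots,u_{d(v)}$ be the children of a vertex~$v$. The binary tree $\T$ has a node $(v,i)$ for every $v$ and $i\in[0,d(v)]$. The nodes $(v,0)$ are its leaves, and the children of $(v,i)$ for $i\ge1$ are $(v,i-1)$ and $(u_i,d(u_i))$.

Let $Q=[0,K]\times2^{[K]}$ be the set of \emph{states}. A \emph{run} assigns a state to every node of~$\T$ according to the following rules.
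\begin{itemize}
\item A leaf $(v,0)$ has a state $(a,\emptyset)$ with $a\in A(v)$.
\item Suppose that $(v,i-1)$ has state $(a,S)$ and $(u_i,d(u_i))$ has state $(b,S')$. Then we require that $b=0$ or $b\ne a$, and that $[b-1]\subseteq S'\cup P(u_i)\cup\{a\}$. The state of $(v,i)$ is $(a,(S\cup\{b\})\setminus\{0\})$.
\end{itemize}
The state of $(v,i)$ records the color of~$v$ and the positive colors of its first $i$ children. The second rule checks the edge $vu_i$ and the neighborhood of~$u_i$. Hence runs correspond one-to-one to valid colorings. Counting partial runs bottom-up for each node and state gives the following.

\begin{lemma}\label{lem:count}
The valid colorings of an annotated forest can be counted in $2^{O(K)}n^{O(1)}$ time.
\end{lemma}

This already suffices for the feedback edge number.

\begin{proposition}\label{prop:fen}
\GC{} is fixed-parameter tractable with respect to $\fen$.
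\end{proposition}
\begin{proof}
Let $E'$ be a feedback edge set of size~$k$. Guess a vertex $v^*$ of color~$K$ and the colors of all endpoints of edges in~$E'$, such that no edge of $E'$ violates (G1). In the forest $G-E'$, allow only the guessed color at these vertices and all colors elsewhere. Let $P(v)$ consist of the positive guessed colors of the neighbors of~$v$ via~$E'$. The valid colorings are exactly the Grundy colorings that agree with the guess. There are at most $n(K+1)^{2k}$ guesses, and we apply Lemma~\ref{lem:count} to each.
\end{proof}

\subsection{An XP-Algorithm for $\fvn$}\label{sec:xp}

For the feedback vertex number, the deleted vertices must additionally be supplied with colors. A \emph{guess} consists of a vertex~$v^*$ and a map $\psi\colon X\to[0,K]$, where $X$ is the given feedback vertex set together with~$v^*$. We require that $\psi(v^*)=K$ and that $\psi$ satisfies (G1) on $G[X]$. There are at most $n(K+1)^k$ guesses.

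For a guess, we annotate $F=G-X$ by $P(v)=\psi(N(v)\cap X)\setminus\{0\}$ and $A(v)=[0,K]\setminus P(v)$. The set of \emph{demands} is
\[
D=\{(x,c)\mid x\in X,\ c\in[\psi(x)-1]\setminus\psi(N(x)\cap X)\}.
\]
A coloring of $F$ \emph{meets} $(x,c)$ if it gives color $c$ to a neighbor of~$x$. Clearly, $(G,K)$ is a yes-instance if and only if, for some guess, there is a valid coloring that meets all demands. Note that $|D|\le(k+1)K$.

\begin{theorem}\label{thm:xp}
\GC{} is solvable in $2^{O(k^2)}n^{k+O(1)}$ time, where $k=\fvn$.
\end{theorem}
\begin{proof}
Fix a guess. We use inclusion--exclusion, as is common for covering problems~\cite{BHK}. For $Y\subseteq D$, let $N_Y$ be the number of valid colorings that meet no demand in~$Y$. We compute $N_Y$ by Lemma~\ref{lem:count} after removing $c$ from $A(v)$ for all $(x,c)\in Y$ and all neighbors $v$ of~$x$ in~$F$. The number of valid colorings that meet all demands is $\sum_{Y\subseteq D}(-1)^{|Y|}N_Y$. This sum has at most $2^{(k+1)K}\le(2^{k+1}n)^{k+1}$ terms. Multiplying by the number of guesses and by the time per term gives the claimed bound.
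\end{proof}

\subsection{Containment in W[1]}\label{sec:member}

Lastly, we reduce \GC{} to \textsc{Clique}. We cut a run into $O(k^2)$ pieces, each responsible for so few demands that all possible pieces can be tabulated in FPT time. Tabulating parts of a solution in this way is a known technique for exponential-time problems; see, for instance, Belova et al.~\cite{BGKMS}.

Fix a guess, and let $\kappa=k+1$ and $s=\kappa+\lceil K/\kappa\rceil$. We call $D'\subseteq D$ \emph{small} if $|D'|\le2s$. As $|D|\le\kappa K$ and $\kappa^{1/\kappa}\le2$, the number of small sets is at most
\begin{equation}\label{eq:small}
\sum_{i\le2s}\binom{|D|}{i}\le\kappa^{2s}\Bigl(1+\frac1\kappa\Bigr)^{|D|}\le\kappa^{2\kappa+2}\,4^K e^K\le\kappa^{2\kappa+2}\,2^{4K}.
\end{equation}

A \emph{piece} is specified by a node of~$\T$, its \emph{top}, and by at most two incomparable proper descendants of the top, its \emph{holes}. It consists of the subtree of the top without the proper descendants of the holes. A \emph{partial run} assigns states to the nodes of a piece and obeys the rules at all nodes except the holes. It meets $(x,c)$ if it gives state $(c,\emptyset)$ to a non-hole leaf $(v,0)$ with $v\in N(x)$.

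\begin{lemma}\label{lem:cut}
Suppose that a run meets all demands. Then $\T$ can be cut into at most $2\kappa^2+2$ pieces, where each hole is the top of another piece, and $D$ can be partitioned into small sets, one per piece, such that each piece meets all demands of its set.
\end{lemma}
\begin{proof}
Place each demand on one leaf that meets it. A leaf has only one color, so it receives at most $\kappa\le s$ demands. While some node has more than $s$ demands in its subtree, mark a deepest such node and remove these demands. Each step removes more than $s$ and at most $2s$ demands. Thus, at most $|D|/s\le\kappa^2$ nodes are marked.

Mark the root as well, and close the marked set under taking lowest common ancestors. This leaves at most $2\kappa^2+2$ marked nodes. Each marked node is the top of a piece whose holes are its highest marked proper descendants. Due to the closure, there is at most one hole in the subtree of each of its children. Assign each demand to the piece of the lowest marked ancestor of its leaf. The demands assigned to one piece were either all removed in the same step or all never removed, so there are at most $2s$ of them.
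\end{proof}

\begin{theorem}\label{thm:member}
\GC{} parameterized by $\fvn$ is in W[1], and hence W[1]-complete.
\end{theorem}
\begin{proof}
A \emph{shape} is a rooted tree on a vertex set $[r]$, with $r\le2\kappa^2+2$, in which every vertex has at most two children. For each guess and each shape, we build a system of constraints. For each $j\in[r]$, it has a variable $\xi_j$ whose value is a node of $\T$ together with a state. For each $j\in[r]$ and $x\in X$, it has variables $Y_{j,x},Z_{j,x}\subseteq[K]$. There are two kinds of constraints.
\begin{enumerate}
\item For each $j\in[r]$, one constraint involves $\xi_j$, the variables $\xi_{j'}$ of the children $j'$ of~$j$, and the variables $Y_{j,x}$ for $x\in X$. It requires the following.
\begin{itemize}
\item The nodes in $\xi_j$ and in the $\xi_{j'}$ are the top and the distinct holes of a piece. If $j$ is the root of the shape, then the top is the root of~$\T$.
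\item The set $D_j=\{(x,c)\mid x\in X,\ c\in Y_{j,x}\}$ is a small subset of~$D$.
\item Some partial run on the piece has the given states at the top and the holes and meets all of~$D_j$.
\end{itemize}
\item For each $x\in X$, separate constraints require $Z_{1,x}=Y_{1,x}$, $Z_{j,x}=Z_{j-1,x}\cup Y_{j,x}$ for $j\in[2,r]$, and $Z_{r,x}=\{c\mid(x,c)\in D\}$.
\end{enumerate}
In a solution of this system, the pieces cover $\T$ and overlap only where a hole is the top of another piece. There the partial runs agree, so they combine into a run. This run meets $\bigcup_jD_j=D$. Conversely, by Lemma~\ref{lem:cut}, a run that meets all demands yields a solution for some shape.

We can list the allowed tuples of every constraint in FPT time. A constraint of the second kind has at most $4^K$ of them. For the first kind, there are FPT many choices of the top, the holes, and their states. For each choice, we compute bottom-up all triples of a node, a state, and a small set $D'$ such that some partial run below the node has this state at the node and meets~$D'$. At an inner node, we try all pairs of entries of the two children. By \eqref{eq:small} and $2^K\le2^{k+1}n$, all tables have FPT size.

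Now create a graph with one vertex for each allowed tuple of each constraint. Two vertices are adjacent if they belong to different constraints and agree on all shared variables. The system has a solution if and only if this graph has a clique with one vertex per constraint. The number of constraints is at most $g(k):=(2\kappa^2+3)(\kappa+1)$. By adding universal vertices, we make the required clique size exactly~$g(k)$. The disjoint union of these graphs over all guesses and shapes has FPT size. It contains a clique of size $g(k)$ if and only if $(G,K)$ is a yes-instance. Completeness follows from Theorem~\ref{thm:hard}.
\end{proof}

\section{Conclusion}

We have determined the parameterized complexity of \GC{} for the feedback vertex number~$k$. The problem is W[1]-complete, and under the ETH the best possible exponent of~$n$ is linear in~$k$. Thus, the jump in complexity between pathwidth and treewidth already occurs on graphs that are a few vertex deletions away from a forest, whereas a few edge deletions do not suffice to cause it.

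Two questions about \GC{} remain. First, our bounds on the exponent differ by a constant factor, and we do not know whether $f(k)\,n^{(1-\varepsilon)k+O(1)}$ time is possible for some $\varepsilon>0$. Second, the anchors in our construction form a clique, and it would be interesting to know whether the hardness persists on bipartite graphs.

Beyond \GC{}, the selection tree may be useful for other problems in which vertices must see prescribed colors. A candidate is \textsc{$b$-Coloring}. Balab\'an~\cite{Bal} proved it fixed-parameter tractable for the feedback edge number and asked about the feedback vertex number.

\begin{thebibliography}{99}
\bibitem{ABKS} P.~Aboulker, \'E.~Bonnet, E.~J. Kim, and F.~Sikora. Grundy coloring and friends, half-graphs, bicliques. \emph{Algorithmica} 85, 2023.
\bibitem{ALPSV} A.~Agrawal, D.~Lokshtanov, F.~Panolan, S.~Saurabh, and S.~Verma. Parameterized saga of First-Fit and Last-Fit coloring. arXiv:2410.20629, 2024.
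\bibitem{Bal} J.~Balab\'an. Finding $b$-colorings using feedback edges. arXiv:2512.14390, 2025.
\bibitem{BKLMO} R.~Belmonte, E.~J. Kim, M.~Lampis, V.~Mitsou, and Y.~Otachi. Grundy distinguishes treewidth from pathwidth. \emph{SIAM J. Discrete Math.} 36(3), 2022.
\bibitem{BGKMS} T.~Belova, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, and D.~Sharipov. Polynomial formulations as a barrier for reduction-based hardness proofs. In \emph{Proc.\ SODA}, 2023.
\bibitem{BHK} A.~Bj\"orklund, T.~Husfeldt, and M.~Koivisto. Set partitioning via inclusion-exclusion. \emph{SIAM J. Comput.} 39(2), 2009.
\bibitem{BFKS} \'E.~Bonnet, F.~Foucaud, E.~J. Kim, and F.~Sikora. Complexity of Grundy coloring and its variants. \emph{Discrete Appl. Math.} 243, 2018.
\bibitem{CS} C.~A. Christen and S.~M. Selkow. Some perfect coloring properties of graphs. \emph{J. Combin. Theory Ser. B} 27(1), 1979.
\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
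\bibitem{DJW} V.~Dujmovi\'c, G.~Joret, and D.~R. Wood. An improved bound for First-Fit on posets without two long incomparable chains. \emph{SIAM J. Discrete Math.} 26(3), 2012.
\bibitem{GMP} S.~Ghasemi Nezhad, M.~Moghaddas, and F.~Panolan. Fast FPT algorithms for Grundy number on dense graphs. arXiv:2412.10082, 2024.
\bibitem{HS} F.~Havet and L.~Sampaio. On the Grundy and $b$-chromatic numbers of a graph. \emph{Algorithmica} 65(4), 2013.
\bibitem{HHB} S.~M. Hedetniemi, S.~T. Hedetniemi, and T.~Beyer. A linear algorithm for the Grundy (coloring) number of a tree. \emph{Congr. Numer.} 36, 1982.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.
\bibitem{Marx} D.~Marx. On the optimality of planar and geometric approximation schemes. In \emph{Proc.\ FOCS}, 2007.
\bibitem{TP} J.~A. Telle and A.~Proskurowski. Algorithms for vertex partitioning problems on partial $k$-trees. \emph{SIAM J. Discrete Math.} 10(4), 1997.
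\end{thebibliography}

\end{document}
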